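\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\statement}[1]{\medskip\noindent\textbf{Statement #1.}}

\title{Reparametrization invariance of the classical metric\\ beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When the de Donder condition is imposed on the graviton field, a
reparametrization of this field has to be compensated by a change of
coordinates. Order by order this is always possible. Here I find, in
every dimension $D\geq4$, all analytic covariant parametrizations
without derivatives for which the change of coordinates obeys an
energy estimate. They form one explicit one-parameter family, and
within it the invariance is exact for an arbitrary source. The full
field equations obey the estimate only in the Landau--Lifshitz
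variables. In the exponential parametrization there are arbitrarily
small Cauchy data of flat space-time, of arbitrarily high finite
smoothness, for which the solution is lost.
\end{abstract}

\noindent\rule{\textwidth}{.1mm}

\section{General consideration of the gauge condition}

In the paper \cite{K} Kirilin considered the parametrization
\begin{align}
g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}-\frac{a}{4}\,h_{\mu\alpha}h^{\alpha}_{\nu}\,.\label{par}
\end{align}
He showed that the Schwarzschild metric, through order $r_g^2/r^2$,
does not depend on $a$ if the harmonic condition is imposed on the
total metric. The authors of Ref.\,\cite{BDH} had obtained an
$a$-dependent metric and had removed the dependence by a change of
coordinates. It is pointed out in Ref.\,\cite{K} that their way of
inverting the field equations enforces a different condition, which is
linear in $h$:
\begin{align}
\partial_\mu H^{\mu\nu}=0,\qquad H^{\mu\nu}=h^{\mu\nu}-\frac12\,\eta^{\mu\nu}\tr h\,.\label{dD}
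\end{align}
This is the de Donder condition of the usual Feynman rules
\cite{J,MV}. Linear conditions on $h$ are also used in studies of the
parametrization dependence of quantum gravity \cite{OPP}.

There are thus two kinds of invariance. If the gauge is imposed on
$g$, the invariance is exact for any source, because $h$ is then an
algebraic function of one and the same $g$. If the gauge (\ref{dD}) is
imposed, one needs a map $Y(x)$ such that $Y^*\hat g$ satisfies
Eq.\,\ref{dD}, where $\hat g$ is the solution in harmonic coordinates.
As a formal series such a map always exists: its $n$-th term obeys the
equation $\square Y_n=(\text{known terms})$. The question of this
paper is what remains of the second kind of invariance outside formal
series.

The calculations made since Ref.\,\cite{K} do not answer it. The
Schwarzschild metric has been obtained in the gauge (\ref{dD}) with
$a=0$ through fourth order \cite{MV}, in a family of gauges through
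second order \cite{J}, and in harmonic coordinates to all orders
\cite{DL,MV2}. In Ref.\,\cite{BS} the exponential and the
Landau--Lifshitz variables are compared for cubic vertices and for the
exact Schwarzschild solution, with the harmonic condition kept on the
total metric. Here the parametrization is arbitrary and the field
depends on time.

Let $D\geq4$, let $\eta$ have the signature $(+,-,\dots,-)$, and put
$u=g-\eta$. I move indices with $\eta$ and treat symmetric tensors as
matrices. A \textit{parametrization} is a real analytic Lorentz
covariant function $h=u+\mathcal O(u^2)$ without derivatives. That is,
each term of its Taylor series is a power $u^j$, $j\geq0$, times a
product of traces of powers of $u$. Since
$h=H-\eta\tr H/(D-2)$, it is equivalent to give the function $H(u)$.
The following family will be singled out:
\begin{align}
H_s^{\mu\nu}=\frac1s\left(\eta^{\mu\nu}-\sqrt{|G|}\,G^{\mu\nu}\right),
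\qquad G_{\mu\nu}=\eta_{\mu\nu}+s\,u_{\mu\nu}\,,\label{Hs}
\end{align}
where $s$ is real and $G^{\mu\nu}$ is the inverse of $G_{\mu\nu}$. The
limit $s=0$ is the linear parametrization $h=u$. For $s=1$ one has the
Landau--Lifshitz variables, and Eq.\,\ref{dD} is the harmonic
condition.

Every constant metric $\eta+u$ solves the vacuum equations and
Eq.\,\ref{dD}. Its perturbations $\gamma=\delta g$ obey
\begin{align}
\delta R_{\mu\nu}[\gamma]=0,\qquad\partial_\mu\big(H'(u)[\gamma]\big)^{\mu\nu}=0\,.\label{lin}
\end{align}
For a mode $\gamma(t)e^{i\mathbf p\mathbf x}$, $\mathbf p\neq0$, put
$\|\gamma\|_t=|\dot\gamma(t)|+|\mathbf p|\,|\gamma(t)|$, with the
Euclidean norm of the components. I call a parametrization
\textit{stable} if there is a constant $C$ such that
\begin{align}
\|\gamma\|_t\leq C\,\|\gamma\|_0\,,\qquad t\geq0,\label{est}
\end{align}
for all $u$ in a neighborhood of zero and all modes that solve
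Eq.\,\ref{lin}. I call it \textit{gauge stable} if this holds for the
modes $\gamma_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$ that
solve Eq.\,\ref{lin}.

The inequality (\ref{est}) is the Fourier form of the energy estimate.
By scale invariance it is equivalent to the same inequality on any
fixed time interval. Every strongly hyperbolic formulation of the
equations implies it \cite{KL}, however the gauge-fixing terms are
added.

\statement{1} \textit{A parametrization is gauge stable if and only if
$H=H_s$ for some real $s$. It is stable if and only if $H=H_1$.}

\statement{2} \textit{Let $H=H_s$. Let $\hat g$ be a smooth metric,
with any source, which is close to $\eta$ at a point of the plane
$t=0$. Near this point there is exactly one smooth map $Y$, equal to
the identity together with its first derivatives at $t=0$, such that
$Y^*\hat g$ satisfies Eq.\,\ref{dD}. Smooth vacuum Cauchy data close
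to $\eta$, which satisfy the constraints and Eq.\,\ref{dD}, have a
unique smooth local solution in this gauge. It is isometric to the
solution in harmonic coordinates.}

\statement{3} \textit{Let $h=f(u)$, where $f(v)=v+\mathcal O(v^2)$ is
a nonlinear real analytic function of one variable.}

\textit{(a) Suppose that the graph of $f$ is not an arc of a conic.
Then arbitrarily close to $\eta$ there are constant metrics with pure
gauge modes that grow as $\exp(c|\mathbf p|t)$, $c>0$. Moreover, for
every integer $m\geq D+2$ there are data
$(g,\partial_tg)\in C^{2m-2}\times C^{2m-3}$ on the unit ball with the
following properties. They are arbitrarily close to $(\eta,0)$ in this
norm. They are data of flat space-time and satisfy Eq.\,\ref{dD}. The
vacuum equations with the condition (\ref{dD}) have no $C^m$ solution
with these data in any half-neighborhood $t\geq0$ of the origin.}

\textit{(b) Suppose that the graph of $f$ is an arc of a conic. Then
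arbitrarily close to $\eta$ there are constant metrics with pure gauge
modes that grow as $|\mathbf p|t$.}

\medskip
The exponential parametrization falls under (a). The parametrization
(\ref{par}) with $a\neq0$ falls under (b).

The idea of testing a gauge on its pure gauge modes is not new; see
Hilditch and Richter \cite{HR}. Gauge conditions with their own light
cone were used by Kov\'acs and Reall \cite{KR}. Jakobsen \cite{J}
introduced the conditions
$[(1-\alpha)\eta^{\mu\nu}+\alpha g^{\mu\nu}]\Gamma_{\rho,\mu\nu}=0$,
which agree with the gauges (\ref{Hs}) at $s=\alpha=0$, at
$s=\alpha=1$, and through quadratic order in between. The loss of
about half of the derivatives in non-hyperbolic nonlinear problems was
established by M\'etivier \cite{M}; for the present equation I give a
direct proof. To my knowledge, the classification in Statement 1 and
the conic criterion in Statement 3 are new.

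I use two standard theorems \cite{HKM,CB}.
\begin{itemize}
\item[(A)] A system
$G^{\mu\nu}(x,Y,\partial Y)\,\partial_\mu\partial_\nu Y^a=B^a(x,Y,\partial Y)$
with smooth coefficients and Lorentzian $G$ has a unique smooth local
solution for smooth Cauchy data on a spacelike surface.
\item[(B)] Smooth vacuum data that satisfy the constraints have a
local solution in harmonic coordinates. Two vacuum metrics with the
same induced metric and second fundamental form on $t=0$ are locally
isometric, by a map fixing this surface pointwise. The uniqueness also
holds for metrics of class $C^m$, $m\geq D+2$.
\end{itemize}

\section{Solution of the gauge condition}

For a pure gauge perturbation the first of the equations (\ref{lin})
is an identity. The second one reads $M(\partial)\xi=0$, where
\begin{align}
M(k)\,\xi=H'(u)[k\otimes\xi+\xi\otimes k]\,k\,,\qquad k_\mu=(\omega,\mathbf p)\,.\label{M}
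\end{align}
At $u=0$ one has $M=k^2$. Hence for small $u$ the equation can be
solved for $\ddot\xi$. It follows, uniformly in $u$ and $\mathbf p$,
that
\begin{align}
c_1\|\gamma\|_t\leq|\mathbf p|\big(|\dot\xi|+|\mathbf p||\xi|\big)\leq c_2\|\gamma\|_t\,.\label{norm}
\end{align}
The left inequality uses the equation for $\ddot\xi$. For the right
one, note that $\gamma_{ij}=i(p_i\xi_j+p_j\xi_i)$ and its time
derivative control $|\mathbf p|\xi_j$ and $|\mathbf p|\dot\xi_j$. Then
$\gamma_{00}=2\dot\xi_0$ and $\gamma_{0j}=\dot\xi_j+ip_j\xi_0$ control
$\dot\xi_0$ and $|\mathbf p|\xi_0$.

Differentiation of Eq.\,\ref{Hs} gives
\begin{align}
H_s'(u)[S]&=\sqrt{|G|}\left(G^{-1}SG^{-1}-\tfrac12\,G^{-1}\tr(G^{-1}S)\right),\label{dHs}\\
M(k)&=\big(G^{\mu\nu}k_\mu k_\nu\big)\,\sqrt{|G|}\,G^{-1}.\label{Ms}
\end{align}
Each component of $\xi$ therefore obeys the wave equation of the
constant metric $G$, and $H_s$ is gauge stable by Eq.\,\ref{norm}. For
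$s=1$ the equations (\ref{lin}) imply
$g^{\alpha\beta}\partial_\alpha\partial_\beta\gamma_{\mu\nu}=0$, so
$H_1$ is stable.

For $s\neq1$ a physical wave drives a gauge mode in resonance. Let the
only nonzero component of $u$ be $u^2_2=\varepsilon$, and put
$\varphi=e^{i\omega(t-x^1)}$. The perturbation with the components
\begin{align}
\gamma^T_{22}=-(1+\varepsilon)\varphi,\qquad\gamma^T_{33}=\varphi
\end{align}
is a transverse traceless wave of the metric $g$, so that
$\delta R_{\mu\nu}=0$. It is transverse for $G$ as well, but
\begin{align}
G^{\mu\nu}\gamma^T_{\mu\nu}=\kappa\varphi,\qquad\kappa=\frac{(1-s)\varepsilon}{1+s\varepsilon}\,.
\end{align}
By Eq.\,\ref{dHs}, the sum
$\gamma^T_{\mu\nu}+\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$ satisfies
the gauge condition if
$G^{\alpha\beta}\partial_\alpha\partial_\beta\xi_\nu=\frac12\kappa\,\partial_\nu\varphi$.
A solution is
\begin{align}
\xi_\nu=\frac{\kappa}{4}\,t\varphi\,\partial_\nu(t-x^1)\,.
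\end{align}
It gives $\gamma_{11}=i\kappa\omega t\varphi/2$, which is unbounded in
$t$. Thus $H_s$ is not stable for $s\neq1$.

Now I prove Statement 2. The Christoffel symbols of the first kind
satisfy $\Gamma_{\rho,\alpha\beta}(G)=s\,\Gamma_{\rho,\alpha\beta}(g)$.
Consequently,
\begin{align}
\partial_\mu H_s^{\mu\nu}=\sqrt{|G|}\,G^{\nu\rho}G^{\alpha\beta}\,\Gamma_{\rho,\alpha\beta}(g)\,.
\end{align}
For $g=Y^*\hat g$ one has
$\Gamma_{\rho,\alpha\beta}(g)=\hat g_{ab}\,\partial_\rho Y^a
(\partial_\alpha\partial_\beta Y^b+\hat\Gamma^b_{cd}\,\partial_\alpha Y^c\partial_\beta Y^d)$.
The gauge condition is therefore equivalent to
\begin{align}
G^{\alpha\beta}\left(\partial_\alpha\partial_\beta Y^b
+\hat\Gamma^b_{cd}(Y)\,\partial_\alpha Y^c\partial_\beta Y^d\right)=0,
\qquad G=(1-s)\eta+s\,Y^*\hat g\,.\label{graph}
\end{align}
Theorem (A) applies to this system and gives the first assertion.

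Given vacuum data, take by (B) the harmonic solution $\hat g$ with the
same $g_{\mu\nu}$ and $\partial_tg_{ij}$ at $t=0$. Let $Y$ be the map
just constructed. The metric $Y^*\hat g$ has these $g_{\mu\nu}$ and
$\partial_tg_{ij}$ too. The remaining derivatives $\partial_tg_{0\mu}$
are fixed by Eq.\,\ref{dD}, because $M(1,\mathbf 0)$ is invertible.
Hence $Y^*\hat g$ is a solution with the given data. By (B), any other
solution is a pull-back of $\hat g$ by a map that fixes the plane
$t=0$. This map preserves the unit normal, so it has the same Cauchy
data as $Y$. It also solves Eq.\,\ref{graph}, so it equals $Y$.

\section{Exclusion of all other parametrizations}

To complete the proof of Statement 1, it remains to show that a gauge
stable $H$ belongs to the family (\ref{Hs}). Suppose that, for some
real $s$ and some $n\geq2$,
\begin{align}
H=H_s+\Psi+\mathcal O(u^{n+1}),\label{ind}
\end{align}
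where $\Psi$ is a covariant homogeneous polynomial of degree $n$. Put
\begin{align}
N(u,k)\,\xi=\Psi'(u)[k\otimes\xi+\xi\otimes k]\,k\,.
\end{align}
I first show that $N$ is a multiple of the unit matrix on the light
cone, and then solve this condition for $\Psi$.

\medskip\noindent\textit{The limit of long times.}
Fix an arbitrary $u$ and a null $k=(1,\mathbf p)$, and take the
background $\varepsilon u$. Multiply $M$ on the left by the inverse of
$\sqrt{|G|}\,G^{-1}=1+\mathcal O(\varepsilon)$. By Eq.\,\ref{Ms} the
result, at $k'=(\omega,\mathbf p)$, is
\begin{align}
\omega^2M_0+\omega M_1+M_2=G^{\mu\nu}k'_\mu k'_\nu+\varepsilon^{n-1}N(u,k')+\mathcal O(\varepsilon^n)\,.\label{pencil}
\end{align}
The function $\xi(t)=e^{i\Omega t}\xi(0)$ is a solution for every
$\xi(0)$ if the matrix $\Omega$ obeys
$M_0\Omega^2+M_1\Omega+M_2=0$. At $\varepsilon=0$ this equation is
$\Omega^2=1$. By the implicit function theorem it has a solution near
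$\Omega=1$ which is analytic in $\varepsilon$. Let
$\omega_\varepsilon$ be the real root of $G^{\mu\nu}k'_\mu k'_\nu$
near $1$. The derivative of this polynomial at the root is
$2+\mathcal O(\varepsilon)$, so
\begin{align}
\Omega=\omega_\varepsilon-\tfrac12\,\varepsilon^{n-1}N(u,k)+\mathcal O(\varepsilon^n)\,.
\end{align}
Gauge stability and Eq.\,\ref{norm} bound $e^{i\Omega t}$ for all
$t\geq0$. Put $t=2\tau\varepsilon^{1-n}$ and let
$\varepsilon\to+0$. The phase $e^{i\omega_\varepsilon t}$ does not
affect the norm, and one obtains
\begin{align}
\big\|e^{-i\tau N(u,k)}\big\|\leq C',\qquad\tau\geq0\,.\label{bound}
\end{align}
The constant $C'$ does not depend on $u$, \textit{however large} $u$
is.

\medskip\noindent\textit{Null rotations.}
For a vector $e$ orthogonal to $k$ put
$Z_e\xi=k\,(e\cdot\xi)-e\,(k\cdot\xi)$. The Lorentz transformation
$\Lambda=\exp(\sigma Z_e)$ fixes $k$. It is a polynomial in $\sigma$,
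since $Z_e^3=0$. By covariance,
$N(\Lambda u\Lambda^{-1},k)=\Lambda N(u,k)\Lambda^{-1}$. According to
Eq.\,\ref{bound}, the polynomial $\Lambda e^{-i\tau N}\Lambda^{-1}$ is
bounded in $\sigma$, and so it is constant. Therefore $N$ commutes
with every $Z_e$.

The common kernel of the $Z_e$ is the line of $k$. Hence $Nk=\nu k$
with a real $\nu$. Put $N_1=N-\nu$. Each $Z_e$ maps the whole space
into $k^\perp$, and maps $k^\perp$ into the line of $k$. For
$\xi\in k^\perp$ this gives $Z_eN_1\xi=N_1Z_e\xi=0$. Thus $N_1\xi$ is
proportional to $k$, and $N_1^2\xi=0$. For an arbitrary $\xi$ it
follows that $Z_eN_1^2\xi=N_1^2Z_e\xi=0$, so $N_1^3=0$. Then
$e^{-i\tau N_1}$ is a bounded polynomial in $\tau$, which forces
$N_1=0$.

The traceless part of $N(u,k)$ is quadratic in $k$ and vanishes on the
real light cone. It is therefore divisible by $k^2$, and vanishes for
complex null $k$ as well.

\medskip\noindent\textit{Solution for $\Psi$.}
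Take $u=\operatorname{diag}(u_1,\dots,u_D)$ with distinct eigenvalues,
so that $\Psi=\operatorname{diag}(\psi_1,\dots,\psi_D)$. Multiply the
spatial basis vectors by $i$, so that $k^2=\sum_bk_b^2$. Write
$\partial_b=\partial/\partial u_b$; there is no implicit summation in
this calculation. The form of a covariant polynomial gives
\begin{align}
\Psi'[S]_{aa}=\sum_b\partial_b\psi_a\,S_{bb}\,,\qquad
\Psi'[S]_{ab}=c_{ab}S_{ab}\,,\quad c_{ab}=\frac{\psi_a-\psi_b}{u_a-u_b}\quad(a\neq b).
\end{align}
Define also $B_a=\partial_a\psi_a$ and $c_{aa}=2B_a$. Then
\begin{align}
N_{aa}=\sum_bc_{ab}k_b^2\,,\qquad N_{ab}=k_ak_b\,(c_{ab}+2\,\partial_b\psi_a)\quad(a\neq b).
\end{align}
The off-diagonal entries vanish on the cone, so
$c_{ab}=-2\,\partial_b\psi_a$ for $a\neq b$. The diagonal entries
coincide on the cone, so $c_{ab}-c_{a'b}$ does not depend on $b$.
Comparison of $b=a$ with $b=a'$ gives $c_{aa'}=B_a+B_{a'}$. As a
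result, for $a\neq b$,
\begin{align}
\psi_a-\psi_b=(u_a-u_b)(B_a+B_b),\qquad\partial_b\psi_a=-\tfrac12\,(B_a+B_b)\,.\label{sys}
\end{align}
Differentiate the first equation with respect to $u_c$, where
$c\neq a,b$, and use the second one:
\begin{align}
\partial_c(B_a+B_b)=-\tfrac12\,\lambda_{ab}\,,\qquad\lambda_{ab}=\frac{B_a-B_b}{u_a-u_b}\,.\label{lam}
\end{align}
The left side equals $-2\,\partial_c\partial_b\psi_a$, which is
symmetric in $b$ and $c$. Hence $\lambda_{ab}=\lambda_{ac}$. Since
$\lambda_{ab}=\lambda_{ba}$, all these functions are equal to a single
function $\lambda$. Thus $B_a=\lambda u_a+\beta$, where $\beta$ does
not depend on the index $a$, and Eq.\,\ref{lam} becomes
\begin{align}
(u_a+u_b)\,\partial_c\lambda+2\,\partial_c\beta=-\tfrac12\,\lambda\,.
\end{align}
For $D\geq4$ there are two admissible values of $b$ at given $a$ and
$c$. Subtraction of the two equations gives $\partial_c\lambda=0$, and
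then $\partial_c\beta=-\lambda/4$. Therefore
$B_a=\lambda(u_a-\frac14\tr u)+\text{const}$, with constant $\lambda$.

But $B_a$ is homogeneous of degree $n-1\geq1$, and by Eq.\,\ref{sys}
the functions $B_a$ determine all first derivatives of $\psi_a$. For
$n\geq3$ it follows that $\Psi=0$. For $n=2$ integration gives
\begin{align}
\Psi=\lambda\left(u^2-\tfrac12\,u\tr u-\tfrac14\,\eta\tr u^2+\tfrac18\,\eta\,(\tr u)^2\right).\label{quad}
\end{align}
A polynomial made of powers and traces is determined by its values on
diagonal matrices, so these conclusions hold for all $u$.

The expression (\ref{quad}) is exactly the quadratic term of $H_s$
with $s=-\lambda$. Apply the result first to Eq.\,\ref{ind} with $s=0$
and $n=2$. It shows that $H=H_s+\mathcal O(u^3)$ for some real $s$. If
$H-H_s$ were nonzero, its lowest term would have a degree $n\geq3$,
which has been excluded. Hence $H=H_s$, and Statement 1 is proved.

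\section{The exponential and the quadratic parametrizations}

Let now $h=f(u)$. The determinant of $M$ can be found exactly on the
backgrounds
\begin{align}
u=v\,\eta+w,\qquad w=\varepsilon\,(\ell\otimes e+e\otimes\ell),\qquad
\ell\cdot k=\omega-p_1,\quad e\cdot k=p_2\,.
\end{align}
Here $v$ is a small real number with $f''(v)\neq0$. One has
$w^2=-\varepsilon^2\ell\otimes\ell$ and $w^3=0$. Introduce
\begin{gather}
f_j=\frac{f^{(j)}(v)}{j!\,f'(v)}\,,\qquad
b_i=f_{i+1}q_0+f_{i+2}q_1+f_{i+3}q_2\,,\qquad q_j=k\cdot w^jk\,,\\
q_0=k^2,\qquad q_1=2\varepsilon\,(\ell\cdot k)(e\cdot k),\qquad q_2=-\varepsilon^2(\ell\cdot k)^2 .
\end{gather}
The variation of $h$ is
$f'(v)\sum_{i,j=0}^2f_{i+j+1}w^iSw^j$. I drop the overall factor
$f'(v)$, and Eq.\,\ref{M} takes the form
\begin{align}
M\xi=\sum_{i,j=0}^2f_{i+j+1}(w^jk\cdot\xi)\,w^ik+\sum_{i=0}^2b_i\,w^i\xi
-k\sum_{j=0}^2(j+1)f_{j+1}(w^jk\cdot\xi)\,.
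\end{align}
If $q_2\neq0$, the vectors $k$, $wk$, $w^2k$ are independent, since
their Gram determinant is $-q_2^3$. Their span contains $\ell$ and $e$
and is invariant under $M$. On the quotient space $M$ is
multiplication by $b_0$. On the span it has the matrix
\begin{align}
\widetilde M=\begin{pmatrix}
q_0-f_3q_2&-f_2q_2&0\\
2b_1&q_0+2f_2q_1+2f_3q_2&f_2q_2\\
2b_2&f_2q_0+2f_3q_1+2f_4q_2&q_0+f_2q_1+2f_3q_2
\end{pmatrix}.\label{Mt}
\end{align}
Thus $\det M=b_0^{D-3}\det\widetilde M$, and expansion along the first
row yields
\begin{gather}
\det\widetilde M=q_0\,(q_0+f_2q_1+f_2^2q_2)\,(q_0+2f_2q_1+3f_3q_2)-2I\,q_2^3\,,\label{det}\\
I=2f_3^3-3f_2f_3f_4+f_2^2f_5
=\frac{40f'''^{\,3}-45f''f'''f^{(4)}+9f''^{\,2}f^{(5)}}{4320\,f'^{\,3}}\,.
\end{gather}
The numerator is Monge's classical expression. It vanishes identically
if and only if the graph of the nonlinear function $f$ is an arc of a
conic.

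For the exponential parametrization $f=\ln(1+v)$, and $I=-1/1080$ at
$v=0$. For the parametrization (\ref{par}) with $a\neq0$ the graph
$v=f-af^2/4$ is a parabola; this includes the vielbein, $a=-1$. For
the inverse metric, $g^{\mu\nu}=\eta^{\mu\nu}-h^{\mu\nu}$, the graph
$f=v/(1+v)$ is a hyperbola.

\medskip\noindent\textit{Conics.}
Let $I=0$. Choose a real null $k$ with $\ell\cdot k=2$ and
$e\cdot k=f_2\varepsilon$, and denote its frequency by $\omega_0$. The
first two factors in Eq.\,\ref{det} vanish there. Hence, at fixed
$\mathbf p$,
$\det\widetilde M=\mathcal O\big((\omega-\omega_0)^2\big)$. The upper
right $2\times2$ minor of the matrix (\ref{Mt}) is
$-f_2^2q_2^2\neq0$, so some column of its adjugate is nonzero at
$\omega_0$. This column defines a vector $\xi(\omega)$ with
\begin{align}
\xi(\omega_0)\neq0,\qquad M\xi(\omega)=\mathcal O\big((\omega-\omega_0)^2\big)\,.
\end{align}
Then $\partial_\omega\big(\xi(\omega)e^{i\omega t}\big)$, taken at
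$\omega_0$, is a solution that grows linearly in $t$. Together with
Eq.\,\ref{norm} and scale invariance this proves Statement 3(b).

\medskip\noindent\textit{Complex characteristics.}
If the graph is not a conic, there are arbitrarily small $v$ at which
$f_2\neq0$ and $I\neq0$. Put
\begin{align}
\mathbf p=(-1,-\varepsilon y,0,\dots,0),\qquad\omega=1+\varepsilon^2\,\frac{y^2-4z}{2}\,,
\end{align}
with real $y$. As $\varepsilon\to0$, one has $q_0/q_2\to z$ and
$q_1/q_2\to y$. Therefore, locally uniformly in the complex variable
$z$,
\begin{align}
q_2^{-3}\det\widetilde M\;\to\;z\,(z+f_2y+f_2^2)\,(z+2f_2y+3f_3)-2I\,.
\end{align}
Let $d=3f_3-2f_2^2$. For $y=-f_2$ the limit is $z^2(z+b)-2I$ with
$b=d$. For $y=-3f_3/(2f_2)$ it has the same form with $b=-d/2$. The
discriminant of this cubic is $8b^3I-108I^2$, and it is negative for
at least one of the two choices.

For that choice the cubic has a pair of simple non-real roots. By
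Rouch\'e's theorem they persist for small $\varepsilon>0$. The factor
$b_0$ does not vanish at them, because $b_0/q_2\to z+f_2y+f_3$. Thus,
on backgrounds arbitrarily close to $\eta$, the polynomial $\det M$
has a pair of simple complex conjugate roots $\omega$ at some real
$\mathbf p=\mathbf p_0$. The root with $\operatorname{Im}\omega<0$,
rescaled together with $\mathbf p_0$, gives the exponentially growing
modes of Statement 3(a).

\medskip\noindent\textit{Data without a solution.}
Fix such a constant background $g_0$. Consider the flat metrics
$g=Y^*g_0$, where $Y^\mu=x^\mu+g_0^{\mu\nu}\xi_\nu$:
\begin{align}
g_{\mu\nu}=g_{0\,\mu\nu}+\partial_\mu\xi_\nu+\partial_\nu\xi_\mu
+g_0^{\alpha\beta}\,\partial_\mu\xi_\alpha\,\partial_\nu\xi_\beta\,.
\end{align}
For them Eq.\,\ref{dD} is a quasilinear system
$A^{\mu\nu}(\partial\xi)\,\partial_\mu\partial_\nu\xi=0$ with analytic
matrices $A^{\mu\nu}$. Here $A^{\mu\nu}(0)k_\mu k_\nu=M(k)$, and
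$A^{00}$ is invertible. In particular,
\begin{align}
M(\partial)\,\xi=F,\qquad|F|\leq C\,|\partial\xi|\,|\partial^2\xi|\,.\label{nl}
\end{align}
At $t=0$ prescribe
\begin{align}
\xi=0,\qquad\partial_t\xi=|\mathbf x|^{2m-1}\,\theta\,,\label{data}
\end{align}
where $\theta$ is a small real vector to be chosen below. Determine
$\partial_t^2\xi$ at $t=0$ from the quasilinear system. This defines
data $(g,\partial_tg)\in C^{2m-2}\times C^{2m-3}$ that satisfy
Eq.\,\ref{dD}. They are as close to $(\eta,0)$ as one wishes. Their
induced metric and second fundamental form are those of the plane
$t=0$ in the flat metric $g_0$, so the constraints hold.

Suppose that there is a $C^m$ solution $g$ with these data in a
half-neighborhood of the origin. By (B) it is flat near the origin.
Integrate the equations
$\partial_\mu\partial_\nu Y=\Gamma^\rho_{\mu\nu}\partial_\rho Y$ with
$Y=0$ and $\partial Y=1$ at the origin. This gives $g=Y^*g_0$ with
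$Y\in C^{m+1}$. On the plane $t=0$ the connection is fixed by the
data, so the corresponding $\xi$ has the Cauchy data (\ref{data}). It
also solves the quasilinear system.

All derivatives of $\xi$ up to order $m+1$ vanish at the origin. For
those with at most one time derivative this is seen from
Eq.\,\ref{data}. For the others it follows by induction on the number
of time derivatives, since the system expresses $\partial_t^2\xi$ as a
combination of the derivatives $\partial_\mu\partial_j\xi$. Hence,
with $\rho=(t^2+\mathbf x^2)^{1/2}$,
\begin{align}
|\partial\xi|\leq C\rho^m,\qquad|\partial^2\xi|\leq C\rho^{m-1},\qquad|F|\leq C\rho^{2m-1}.\label{flat}
\end{align}

Let $\omega(\mathbf p)$ be the simple root with
$\operatorname{Im}\omega>0$. It is analytic near $\mathbf p_0$, and
there is an analytic row vector $l(\mathbf p)\neq0$ with $lM=0$ at
this root. Take a smooth function $\phi\geq0$, not identically zero,
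supported near $\mathbf p_0$, and put
\begin{align}
\Phi(t,\mathbf x)=\int d^{D-1}p\;\phi(\mathbf p)\,l(\mathbf p)\,
e^{i\omega(\mathbf p)t+i\mathbf p\mathbf x}.
\end{align}
This row solves the transposed equation
$\partial_\mu\partial_\nu\Phi\,A^{\mu\nu}(0)=0$. Integration by parts
in $\mathbf p$ shows that, for $t\geq0$, it decreases with all its
derivatives faster than any power of $\rho$.

Multiply Eq.\,\ref{nl} by $\chi\,\Phi(Lt,L\mathbf x)$, where $L$ is a
large number and $\chi$ is a fixed cutoff equal to one near the
origin. Integrate over $t\geq0$ by parts. The terms with derivatives
of $\chi$ decrease faster than any power of $L$. By Eq.\,\ref{flat},
the term with $F$ is $\mathcal O(L^{-(2m-1)-D})$. Since $\xi=0$ at
$t=0$, only one boundary term remains, and
\begin{align}
L^{-(2m-1)-(D-1)}\int d^{D-1}x\;|\mathbf x|^{2m-1}\,\Phi(0,\mathbf x)\,A^{00}(0)\,\theta
=\mathcal O\big(L^{-(2m-1)-D}\big)\,.
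\end{align}
The integral must therefore vanish.

However, $2m-1$ is odd. So, away from $\mathbf p=0$, the Fourier
transform of $|\mathbf x|^{2m-1}$ is a nonzero multiple of
$|\mathbf p|^{2-2m-D}$. The integral is thus a nonzero multiple of
\begin{align}
\int d^{D-1}p\;\phi(\mathbf p)\,|\mathbf p|^{2-2m-D}\;l(\mathbf p)\,A^{00}(0)\,\theta\,.
\end{align}
If the support of $\phi$ is small, the row that multiplies $\theta$ is
nonzero. One can then choose, in advance, an arbitrarily small real
$\theta$ for which this number is nonzero. This contradiction
completes the proof of Statement 3.

\section{Conclusion}

The two procedures discussed in Refs.\,\cite{K,BDH} are equivalent in
every order of perturbation theory, but not beyond it. With the gauge
imposed on the total metric, every parametrization is admissible. With
the de Donder condition imposed on $h$, the change of coordinates
obeys the energy estimate exactly for the family (\ref{Hs}). The whole
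system obeys it exactly for the Landau--Lifshitz variables, for which
the two procedures coincide. In the family (\ref{par}) only $a=0$ is
gauge stable, and no value of $a$ is stable.

The matrix (\ref{M}) is the principal symbol of the Faddeev--Popov
operator. Statement 1 therefore also shows that, up to a matrix
factor, the ghosts have the principal part of a single wave operator
only in the parametrizations (\ref{Hs}).

All the failures found here are failures of the coordinates. They do
not affect the curvature, and they do not invalidate a calculation of
finite order.

The nonlinear results are local in space and time. In Statement 3(a)
the number of lost derivatives is arbitrarily large, but I have not
constructed $C^\infty$ data without a $C^\infty$ solution. For the
conics, including the family (\ref{par}) with $a\neq0$, I have proved
that the energy estimate fails. Whether their nonlinear Cauchy problem
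is solvable with a fixed loss of derivatives is left open.

\end{document}
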